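\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\ig}{\operatorname{ig}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\title{On the Complexity of Immersed Spanning Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The immersed genus of a knot in a 3-manifold is the least genus of an
  orientable immersed surface that it bounds, where the surface may cross
  itself and the knot. We prove that deciding whether it is at most a given
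  integer is NEXP-hard, even for triangulations of one fixed link exterior.
  The problem is therefore unconditionally outside P and NP, whereas its
  embedded counterpart is NP-complete. In the same manifold, the stable
  version of the problem is undecidable: no algorithm tells whether a given
  Seifert surface realizes the stable commutator length of its boundary.
  Both results also hold in a fixed closed aspherical 3-manifold.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Many algorithms for 3-manifolds come down to a search for a surface of small
genus. For embedded surfaces, this search is well understood. An optimal
surface may need exponentially many triangles, but normal surface theory
describes it with polynomially many bits. In this way Hass, Lagarias, and
Pippenger~\cite{HLP} placed unknot recognition in NP. Agol, Hass, and
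Thurston~\cite{AHT} did the same for deciding whether a knot in a
triangulated 3-manifold bounds an embedded surface of genus at most~$g$, and
showed that this problem is NP-complete.

\paragraph{Immersed surfaces.}
The only non-linear constraints of normal surface theory are those that keep
the surface embedded. One may thus hope that \emph{immersed} surfaces of
small genus are easier to find, perhaps by linear programming. Burton, Colin
de Verdi\`ere, and de Mesmay~\cite{BCM} examined this strategy and found an
obstacle: it is NP-hard to tell whether given normal coordinates come from an
immersed surface. Their theorem concerns one way of encoding surfaces, and it
leaves open the complexity of the topological problem behind it.

We study that problem. The \emph{immersed genus} of a knot~$K$ in a
3-manifold~$M$ is the least genus of an orientable immersed surface in~$M$
with boundary~$K$. The surface is allowed to cross~$K$. (Inside the exterior
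of~$K$ there is nothing new to compute, since the singular and the embedded
Thurston norms agree by a theorem of Gabai~\cite{Gabai}.) The immersed genus
is the commutator length of~$K$ in $\pi_1(M)$, and it vanishes exactly when
$K$ is contractible. It has a natural fractional relaxation, in which the
boundary of the surface may run $n$ times along~$K$ and the genus is divided
by~$n$. This is the \emph{stable commutator length} of~$K$; see Calegari and
Gordon~\cite{CG} for its use in knot theory. In a handlebody the relaxation
is indeed a linear program, by a theorem of Calegari~\cite{CalRat}.

\paragraph{Our results.}
We show that immersed surfaces are much harder to find than embedded ones.
Theorem~\ref{T:main} states that deciding whether the immersed genus is at
most~$g$, with $g$ written in binary, is NEXP-hard. This holds even for
triangulations of a single link exterior $M_0\subset\R^3$. With no hypothesis
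on complexity classes, it follows that the problem has neither a
polynomial-time algorithm nor certificates that can be checked in polynomial
time, however surfaces are encoded. For knots in~$M_0$ given as compressed
words, the problem is NEXP-complete (Corollary~\ref{C:complete}).

The fractional relaxation is harder still. Theorem~\ref{T:stable} states that
it is undecidable whether a given Seifert surface in~$M_0$ is optimal for it.
In particular, no algorithm compares stable commutator length with rational
numbers in the 3-manifold group $\pi_1(M_0)$, which is also a right-angled
Artin group. So no computable rational linear program, of any size, gives
this invariant.

To our knowledge, the earlier hardness results on knots and 3-manifolds,
surveyed by Lackenby~\cite{Lack}, imply intractability only under a
conjecture such as $\mathrm{P}\ne\mathrm{NP}$. The closest results on the
algebraic side are NP-hardness theorems. Heuer~\cite{Heuer} proved one for
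commutator length in free groups. For stable commutator length,
Brantner~\cite{Brantner} treated free groups with compactly encoded words,
and Chen and Heuer~\cite{CH} treated right-angled Artin groups that are part
of the input.

Our reduction forces an optimal surface to contain a thickened 4-regular
graph with exponentially many vertices. Along each edge, the surface winds
some number of times around the fibers of two adjacent Seifert pieces
of~$M_0$. These numbers are long enough to hold the address and the content
of a cell in an exponentially large tiling. The technique of cutting surfaces
in a free product goes back to Culler~\cite{Culler} and was developed by
Calegari~\cite{CalSails}. The undecidability proof adapts ideas of Lohrey and
Steinberg~\cite{LS}, who showed, building on Aalbersberg and
Hoogeboom~\cite{AH}, that submonoid membership is undecidable in the
right-angled Artin group of a path with four vertices.

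Section~\ref{S:prelim} collects the topological tools and the combinatorial
problem from which we reduce. The reduction is in Section~\ref{S:thm}.
Section~\ref{S:variants} gives the matching upper bound and treats other
manifolds, and Section~\ref{S:stable} deals with the stable problem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:prelim}

\subsection{The immersed genus problem}

Our 3-manifolds are compact, connected, orientable, and piecewise linear. A
\emph{knot} is an oriented simple closed curve~$K$ in the interior of such a
manifold~$M$. An \emph{immersed spanning surface} of~$K$ is a locally
injective map $S\to M$ that sends $\partial S$ homeomorphically onto~$K$,
where $S$ is a compact, connected, orientable surface. It is a \emph{Seifert
  surface} if the map is injective. We write $\ig(K)$ for the least genus of
an immersed spanning surface. The \emph{commutator length} $\cl(w)$ of an
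element~$w$ of a group is the least number of commutators whose product
is~$w$. Both quantities may be infinite. The next lemma is folklore.

\begin{lemma}\label{L:igcl}
  If $K$ represents $w\in\pi_1(M)$, then $\ig(K)=\cl(w)$. Moreover, from an
  expression of~$w$ as a product of $g$ commutators, one can construct a knot
  representing~$w$ together with a Seifert surface of genus~$g$.
\end{lemma}
\begin{proof}
  A spanning surface of genus~$g$ expresses~$w$ as a product of $g$
  commutators. Conversely, given such a product, embed in~$M$ a bouquet of
  $2g$ circles representing its $2g$ entries. Thicken the bouquet to an
  orientable surface, using the standard cyclic order at the vertex. This is
  a Seifert surface of genus~$g$ whose boundary is freely homotopic to~$K$.
  The boundary can thus be moved to~$K$ by ambient isotopies and crossing
  changes. We realize each crossing change by extending the surface with a
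  thin finger that is pushed across the other strand. The surface stays
  immersed and keeps its genus.
\end{proof}

\begin{problem}[\textsc{Immersed-Genus}]\ \\
  \textbf{Input}: A triangulated 3-manifold, a knot~$K$ in its 1-skeleton,
  and an integer~$g$ in binary.\\
  \textbf{Output}: Is $\ig(K)\le g$?
\end{problem}

\subsection{Compressed words}

A \emph{compressed word}, or straight-line program, in group elements
$x_1,\dots,x_r$ is a list of definitions $x_j=x_k^{\pm1}x_l^{\pm1}$ with
$k,l<j$, for $j=r+1,\dots,m$. Its \emph{value} is~$x_m$. By repeated
squaring, an $n$th power takes $O(\log n)$ definitions. Compressed curves in
3-manifolds were studied by Chambers, Lazarus, de Mesmay, and
Parsa~\cite{CLMP}. We need the fact that the compression can be absorbed into
the triangulation, leaving an ordinary knot.

\begin{lemma}\label{L:triangulate}
  Fix a 3-manifold~$M$ and $x_1,\dots,x_r\in\pi_1(M)$. From a compressed word
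  with value~$w$, one can compute in polynomial time a simplicial
  triangulation of~$M$ and a knot~$K$ in its 1-skeleton with
  $\ig(K)=\cl(w)$.
\end{lemma}
\begin{proof}
  Fix a handlebody $P\times[0,1]$ in the interior of~$M$, where $P$ is a disk
  with $r$ holes and the standard loops around the holes represent
  $x_1,\dots,x_r$. We draw a link diagram on~$P$. First draw a row of small
  disjoint circles $O_{r+1},\dots,O_m$. Surgery on them with framing~$0$ has
  the effect of attaching 1-handles to the top of $M\times[0,1]$; the
  meridian of~$O_j$ runs over the $j$th handle and is a new free
  generator~$x_j$. For each definition $x_j=x_k^{\pm1}x_l^{\pm1}$, draw a
  curve~$L_j$ made of three lassos spelling $x_j^{-1}x_k^{\pm1}x_l^{\pm1}$.
  It runs once over the $j$th handle and misses the later ones. Crossings
  among the curves~$L_j$ are chosen arbitrarily. Attach a 2-handle along each
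  $L_j$ with the blackboard framing, and call the resulting
  4-manifold~$\Omega$. Let $K$ be a small meridian of~$O_m$, in the top
  boundary of~$\Omega$.

  The $j$th 1-handle and the $j$th 2-handle cancel, successively for
  $j=m,m-1,\dots,r+1$; see~\cite[Chapters~4 and~5]{GS}. So $\Omega$ is a
  product, and its top boundary is homeomorphic to~$M$. In
  $\pi_1(\Omega)=\pi_1(M)$ all the definitions hold, so $K$ represents~$w$,
  and Lemma~\ref{L:igcl} applies.

  It remains to triangulate the top boundary, which is the result of surgery
  on the curves $O_j$ and~$L_j$. The diagram can be drawn with $O(m^2)$
  crossings, so the link can be routed in a cubical grid of polynomial size
  in $P\times[0,1]$. Remove a tube of cubes around each surgery curve. The
  framing is an edge path of polynomial length on the boundary of the tube,
  and we glue in the new solid torus by coning off this path and then the
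  remaining sphere. Finally, subdivide a fixed triangulation of the rest
  of~$M$ so that it matches the grid, and subdivide all cells into simplices.
\end{proof}

\subsection{Representation of surfaces by permutations}

Let $H=\pi_1(X)$, where $X$ is a connected cell complex. A \emph{chain} is a
finite list of conjugacy classes of~$H$. A \emph{filling} of a chain~$C$ is a
map to~$X$ from a compact oriented surface whose boundary components
represent the entries of~$C$. The surface may be disconnected but has no
closed component. We denote by $\chi_H(C)$ the largest Euler characteristic
of a filling, or $-\infty$ if there is none. It does not depend on~$X$, and
$\chi_H(w)=1-2\cl(w)$ for a single element.

Let $\bu=(u_1,\dots,u_N)$ be a sequence in~$H$ and let $\sigma$ be a
permutation of its indices. The chain $\bu^\sigma$ has one entry
$u_iu_{\sigma(i)}u_{\sigma^2(i)}\cdots$ for each cycle of~$\sigma$. We set
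\[
  \mu_H(\bu)=\max_\sigma\chi_H(\bu^\sigma).
\]
Thus $\mu_H(\bu)$ is the best Euler characteristic available when the
loops~$u_i$ can be concatenated at will, each being used once.

\begin{lemma}\label{L:cut}
  Let $H=H_1*H_2*F$, where $F$ is free on $p_1,\dots,p_r$ with $r\ge0$, and
  put $p_0=1$. Give each index $i\in\{1,\dots,N\}$ a color
  $k(i)\in\{0,\dots,r\}$, and let $w_i=p_{k(i)}u_ip_{k(i)}^{-1}v_i$ with
  $u_i\in H_1$ and $v_i\in H_2$. Then for every permutation~$\pi$,
  \[
    \chi_H(\bw^\pi)=\max_\sigma\Bigl(\chi_{H_1}(\bu^\sigma)
      +\chi_{H_2}(\bv^{\sigma^{-1}\pi})\Bigr)-N,
  \]
  where $\sigma$ ranges over the permutations that preserve colors.
\end{lemma}
\begin{proof}
  Build~$X$ from complexes $X_1$ and~$X_2$ for $H_1$ and~$H_2$ by joining
  their base points with $r+1$ edges, one for each color. The loop~$w_i$
  enters~$X_1$ along the edge of color~$k(i)$, follows~$u_i$, exits along the
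  same edge, and follows~$v_i$.

  Take a filling~$S$ of~$\bw^\pi$ with these boundary loops, transverse to
  the midpoints of the $r+1$ edges. The preimage of the midpoints consists of
  $N$ arcs and some circles. We remove each circle by cutting along it and
  capping off with two disks. This adds~$2$ to the Euler characteristic and
  creates at most one closed component, which we discard at a cost of at
  most~$2$.

  Since $S$ is oriented, each arc joins the exit point of some~$w_i$ to the
  entry point of some~$w_{\sigma(i)}$, and $\sigma$ preserves colors. Cutting
  along the arcs gives surfaces $S_1$ and~$S_2$ over $X_1$ and~$X_2$, with
  $\chi(S)=\chi(S_1)+\chi(S_2)-N$. On $\partial S_1$, the loop~$u_i$ is
  followed by~$u_{\sigma(i)}$. On $\partial S_2$, the loop~$v_i$ ends at the
  entry point of~$w_{\pi(i)}$, so it is followed by $v_{\sigma^{-1}\pi(i)}$.
  This proves one inequality. For the other, take fillings of $\bu^\sigma$
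  and $\bv^{\sigma^{-1}\pi}$ and join them by $N$ bands mapped to the edges,
  reversing the construction.
\end{proof}

\begin{corollary}\label{C:colors}
  If $w_i=p_{k(i)}u_ip_{k(i)}^{-1}$, then $\mu_{H_1*F}(\bw)$ is the maximum
  of $\chi_{H_1}(\bu^\sigma)$ over the permutations~$\sigma$ that preserve
  colors.
\end{corollary}
\begin{proof}
  Take $H_2$ trivial. Then $\chi_{H_2}(\bv^{\sigma^{-1}\pi})$ is the number
  of cycles of $\sigma^{-1}\pi$, which is at most~$N$ and equals~$N$ when
  $\pi=\sigma$.
\end{proof}

\subsection{Complexity classes}

NEXP is the class of decision problems solvable in nondeterministic time
$2^{\mathrm{poly}(n)}$. Hardness is meant under polynomial-time many-one
reductions. By the time hierarchy theorems~\cite[Chapter~3]{AB}, a NEXP-hard
problem is not in NP, and for some $\varepsilon>0$ it cannot be solved in
time $O(2^{n^\varepsilon})$.

The following tiling problem is NEXP-complete~\cite{Furer,vEB}. We are given
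a finite set of square tiles with labeled sides, and a sequence of $n$ of
them. We must decide whether a $2^n\times2^n$ square can be covered by
translated copies of the tiles so that labels agree on adjacent sides and the
bottom row starts with the given sequence.

\subsection{Weighted networks}

A \emph{network of order~$D$} is a bipartite multigraph with $D$ \emph{left}
and $D$ \emph{right} vertices, whose edges have colors in $\{1,2,3,4\}$, such
that every vertex meets exactly one edge of each color.

\begin{problem}[\textsc{Network}]\ \\
  \textbf{Input}: Positive integers $D$, $Y$, $Z$, and a nonempty finite
  set~$\Lambda$ of \emph{items}. Each item~$\lambda$ has a color in
  $\{1,2,3,4\}$ and positive integer weights $\beta(\lambda)$ and
  $\gamma(\lambda)$. All integers are in binary.\\
  \textbf{Output}: Is there a network of order~$D$, with a multiset of items
  of color~$k$ on each edge of color~$k$, such that the total $\beta$-weight
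  around every left vertex is~$Y$ and the total $\gamma$-weight around every
  right vertex is~$Z$?
\end{problem}

\begin{proposition}\label{P:network}
  The problem \textsc{Network} is NEXP-hard.
\end{proposition}
\begin{proof}
  Take an instance of the tiling problem with $n\ge2$. Let $\Gamma$ be the
  grid graph on $(\Z/2^n)^2$, and let $e_1,\dots,e_4$ be the four unit steps.
  Call a vertex~$\alpha$ left if its coordinates have an even sum, and then
  give color~$k$ to the edge from $\alpha$ to $\alpha+e_k$. This makes
  $\Gamma$ a connected network of order $D=2^{2n-1}$. A tiling exists if and
  only if the edges of~$\Gamma$ can be labeled so that, at each vertex, some
  tile allowed there fits the surrounding labels, ignoring the edges that
  wrap around. This condition is tested by a Boolean circuit of polynomial
  size that reads the vertex and the four labels.

  Now take any network of order~$D$, and write on each edge a \emph{record}
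  consisting of an address in $(\Z/2^n)^2$ and a label. At a given vertex,
  let $\alpha_k$ be the address on the edge of color~$k$. At a left vertex,
  we require that the~$\alpha_k$ are all equal to one left vertex
  of~$\Gamma$. At a right vertex, we require that the $\alpha_k+e_k$ are all
  equal to one right vertex of~$\Gamma$. In both cases, the labels must pass
  the test at that vertex of~$\Gamma$. Such records define a color-preserving
  map from the network to~$\Gamma$. It is a covering map, and hence an
  isomorphism, because $\Gamma$ is connected and has the same order. So a
  network with such records exists if and only if a tiling exists.

  Write the left and the right requirement as circuits of NAND gates. Bits
  $x,y,z$ satisfy $z=\mathrm{NAND}(x,y)$ if and only if $x+y+2z+z'=3$ for
  some bit~$z'$. We lengthen the records by two scratch fields, one for each
  endpoint, and let every vertex keep its bits $z$ and~$z'$ on its edge of
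  color~$1$. Each requirement then becomes a system of linear equations in
  the bits of the four records, including one that sets the output to~$1$.

  Let $\ell$ be the length of a record. The items of color~$k$ are the
  triples $(k,i,\varepsilon)$ with $1\le i\le\ell$ and
  $\varepsilon\in\{0,1\}$, meaning that bit~$i$ equals~$\varepsilon$. Let
  $\nu(\lambda)$ be the number of copies of~$\lambda$ around a left vertex.
  We impose the equations $\nu(k,i,0)+\nu(k,i,1)=1$, then the left system in
  the variables $\nu(k,i,1)$, and last $\sum_\lambda\nu(\lambda)=4\ell$.
  Write them as $\sum_\lambda c_j(\lambda)\nu(\lambda)=y_j$ for
  $j=0,\dots,r$. All coefficients lie in $\{0,1,2\}$, and $0\le y_j\le3$ for
  $j<r$.

  As in the classical reduction to subset sum, we merge these equations into
  one. Let $Q=8\ell+1$, $\beta(\lambda)=\sum_jc_j(\lambda)Q^j$, and
  $Y=\sum_jy_jQ^j$. The equations imply
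  $\sum_\lambda\beta(\lambda)\nu(\lambda)=Y$. Conversely, suppose that this
  equality holds. Since $\beta(\lambda)\ge Q^r$ and $Y<(4\ell+1)Q^r$, there
  are at most $4\ell$ items around the vertex. Every left-hand side is then
  less than~$Q$, and comparing digits in base~$Q$ recovers all the equations.
  Defining $\gamma$ and~$Z$ in the same way from the right system completes
  the reduction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{NEXP-hardness of the immersed genus}\label{S:thm}

We first describe the ambient manifold. The \emph{right-angled Artin group}
of a graph has one generator for each vertex, and its relations say that
adjacent generators commute. For a forest, it is the group of a link
in~$S^3$. Indeed, a single vertex corresponds to the unknot and a disjoint
union to a split union. Adding a leaf corresponds to adding a small circle
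around a component, which is a connected sum with a Hopf link. Put
\begin{align*}
  A&=\langle a_1,\dots,a_4,\,b,\,c,\,d_1,\dots,d_4\mid
       [b,c],\ [a_k,b],\ [d_k,c]\ \ (1\le k\le4)\rangle,\\
  B&=A*\langle p_1,\dots,p_4\rangle,\qquad G=B*B'*\langle s\rangle,
\end{align*}
where the $p_k$ and~$s$ are free generators and $B'$ is a copy of~$B$. Then
$G$ is the group of a forest with 29 vertices. Let $M_0$ be the exterior of
the corresponding link, so that $\pi_1(M_0)=G$.

\begin{theorem}\label{T:main}
  \textsc{Immersed-Genus} is NEXP-hard, even when restricted to simplicial
  triangulations of~$M_0$. In particular, it is not in NP.
\end{theorem}

We reduce from \textsc{Network}. An instance is first turned into a colored
sequence~$\bu$ in~$A$ whose best fillings are the desired networks. This
sequence is then packed into a single element of~$G$.

\subsection{Gadgets}

Fix an instance of \textsc{Network}. The sequence~$\bu$ has three kinds of
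entries: \emph{frames} determine the shape of the surface, \emph{loads}
represent the items, and \emph{counterweights} absorb the unused loads.

\paragraph*{The frames.}
Indices~$k$ in $\{1,2,3,4\}$ are taken modulo~$4$. Let $Y_1=Y$ and $Z_1=Z$,
and let $Y_k=Z_k=0$ for $k\ne1$. For each~$k$ we take $D$ copies, with
color~$k$, of
\[
  f_k=a_k\,b^{-Y_k}\,a_{k+1}^{-1}\,d_{k+1}\,c^{-Z_k}\,d_k^{-1}.
\]

\paragraph*{The loads.}
Let $J=DY+DZ$. For each item~$\lambda$ we take $J$ copies of
$b^{\beta(\lambda)}c^{\gamma(\lambda)}$, with the color of~$\lambda$.

\paragraph*{The counterweights.}
We take $J\sum_\lambda\beta(\lambda)-DY$ copies of~$b^{-1}$ and
$J\sum_\lambda\gamma(\lambda)-DZ$ copies of~$c^{-1}$, all with color~$0$.
With these numbers, every generator has total exponent zero in~$\bu$.

\paragraph*{The connector.}
A filling of a chain $\bu^\sigma$ may use the entries in any order, while a
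knot prescribes one order. The last gadget makes this order irrelevant. For
$w\in B$, let $\bar w$ be the inverse of the copy of~$w$ in~$B'$. The
\emph{connector} of a sequence $\bw=(w_1,\dots,w_N)$ in~$B$, with $N\ge2$, is
\[
  W=(w_1\bar w_1s)(w_2\bar w_2s)\cdots(w_N\bar w_Ns)\,s^{-N}\in G.
\]
We write $n\bw$ for the sequence made of $n$ copies of~$\bw$, and $nW$ for
the chain made of $n$ copies of~$W$. Only the case $n=1$ of the next lemma is
needed before Section~\ref{S:stable}.

\begin{lemma}\label{L:connector}
  For every $n\ge1$,
  \[
    \chi_G(W^n)\le\chi_G(nW)=2\mu_B(n\bw)-2nN+n.
  \]
  In particular, $\cl(W)=N-\mu_B(\bw)$.
\end{lemma}
\begin{proof}
  Write $n\bw=(w_1,\dots,w_{nN})$ and $\mu=\mu_B(n\bw)$, and let
  $x_i=w_i\bar w_i$. Reversing orientations shows that
  $\chi_{B'}((n\bar\bw)^\rho)=\chi_B((n\bw)^{\rho^{-1}})$ for every
  permutation~$\rho$. Lemma~\ref{L:cut}, with a single color, therefore gives
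  \[
    \chi_{B*B'}(\mathbf{x}^\tau)=\max_\sigma\Bigl(\chi_B((n\bw)^\sigma)
      +\chi_B((n\bw)^{\tau^{-1}\sigma})\Bigr)-nN\le2\mu-nN,
  \]
  with equality when $\tau$ is the identity.

  Next let $v_i=s^{1-N}$ if $N$ divides~$i$, and $v_i=s$ otherwise. In a
  filling of a chain~$\bv^\rho$, the boundary of each component has total
  exponent zero, so it contains one of the $n$ negative entries. Hence
  $\chi_{\langle s\rangle}(\bv^\rho)\le n$. By Lemma~\ref{L:cut} again, every
  chain formed from the sequence $(x_iv_i)$ by a permutation~$\pi$ satisfies
  $\chi_G\le(2\mu-nN)+n-nN$. Both $W^n$ and $nW$ are such chains. For~$nW$,
  the cycles of~$\pi$ are the $n$ blocks of $N$ consecutive indices, and
  $\bv^\pi$ is filled by $n$ disks. The identity permutation in
  Lemma~\ref{L:cut} then attains the bound.
\end{proof}

\subsection{Proof of the reduction}

We use the following complex~$X_A$ with fundamental group~$A$. Start with a
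torus carrying the loops $b$ and~$c$. For each~$a_k$, attach an annulus with
both ends glued along~$b$, so that the loop~$a_k$ crosses it once. For
each~$d_k$, attach an annulus in the same way along~$c$. The core circles of
these eight annuli are the \emph{walls}.

\begin{proposition}\label{P:sound}
  If $\sigma$ preserves colors, then $\chi_A(\bu^\sigma)\le-2D$. If equality
  holds, the instance of \textsc{Network} has a solution.
\end{proposition}
\begin{proof}
  Take a filling~$S$ of~$\bu^\sigma$ whose boundary spells the entries as
  written above, and make it transverse to the walls. Each frame crosses the
  walls four times and the other entries miss them, so the preimage of the
  walls contains exactly $8D$ arcs. Each arc joins an occurrence of some
  $a_k$ or~$d_k$ to an occurrence of its inverse; we speak of $a_k$-arcs and
  $d_k$-arcs. We ignore the closed curves in the preimage. The arcs cut~$S$
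  into \emph{regions}, and
  \begin{equation}\label{E:chi}
    \chi(S)\le\#\{\text{regions that are disks}\}-8D.
  \end{equation}

  A component of $\partial S$ without frames is a nonempty product of loads
  or a nonempty product of counterweights. It is nontrivial in~$A$, so it
  does not bound a disk. The other components are divided by the endpoints of
  the arcs into \emph{corners}. For each~$k$, there are $D$ corners of each
  of the following four types.
  \[
  \begin{array}{c|c|c|c|c}
    \text{type}&\text{starts at}&\text{reads}&\text{ends at}&
      \text{next type}\\ \hline
    L_k&a_k&b^{-Y_k}&a_{k+1}^{-1}&L_{k+1}\\
    R_k&d_{k+1}&c^{-Z_k}&d_k^{-1}&R_{k-1}\\
    E_k&a_k^{-1}&\text{nothing}&d_k&I_k\\
    I_k&d_k^{-1}&\text{loads of color }k&a_k&E_k
  \end{array}
  \]
  The last row uses that $\sigma$ preserves colors. The boundary of a region
  follows a corner to its end, runs along an arc to an occurrence of the
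  inverse letter, and continues with the corner that starts there. This gives
  the last column.

  A boundary cycle of a region thus contains, if it has corners at all, a
  multiple of four $L$-corners, or a multiple of four $R$-corners, or an even
  number of corners alternating between $E_k$ and~$I_k$. There are at most
  $D$, $D$, and $4D$ cycles of these three kinds. So at most $6D$ regions are
  disks, and \eqref{E:chi} gives $\chi(S)\le-2D$.

  Suppose that equality holds. Then all these cycles have minimal length and
  bound disks. There are $D$ \emph{left disks}, each adjacent to one
  $a_k$-arc for every~$k$, and $D$ \emph{right disks}, each adjacent to one
  $d_k$-arc for every~$k$. For each~$k$ there are $D$ \emph{middle disks} of
  color~$k$, each joined to a left disk by an $a_k$-arc and to a right disk
  by a $d_k$-arc. The left and right disks are the vertices of a network of
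  order~$D$ whose edges are the middle disks. On each edge we put the items
  read by its $I$-corner.

  The exponent sum of~$b$ is induced by a map $X_A\to S^1$ that is constant
  on the loops $a_k$ and~$c$ and on the annuli of the~$d_k$. Consider the
  union of a left disk and its four middle disks. Its boundary consists of
  four $d$-arcs and of one corner of each type $L_k$, $E_k$, and~$I_k$. The
  map to~$S^1$ has degree zero on this boundary, so the total $\beta$-weight
  of the four $I$-corners is $Y_1+\dots+Y_4=Y$. In the same way, the exponent
  sum of~$c$ shows that the total $\gamma$-weight around a right vertex
  is~$Z$.
\end{proof}

\begin{proposition}\label{P:complete}
  If the instance of \textsc{Network} has a solution, then
  $\chi_A(\bu^\sigma)\ge-2D$ for some~$\sigma$ that preserves colors.
\end{proposition}
\begin{proof}
  We glue oriented disks, described by their boundary words, along the sides
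  written in angle brackets. For an edge of color~$k$ whose items have total
  weights $\beta$ and~$\gamma$, let $I$ be the product of the corresponding
  loads, and take a middle disk and two rectangles:
  \[
    \langle b^{-\beta}\rangle\,1\,\langle c^{-\gamma}\rangle\,I,\qquad
    a_k\langle b^{-\beta}\rangle a_k^{-1}\langle b^{\beta}\rangle,\qquad
    d_k\langle c^{-\gamma}\rangle d_k^{-1}\langle c^{\gamma}\rangle.
  \]
  For a left vertex whose edges have weights $\beta_1,\dots,\beta_4$, indexed
  by color, and for a right vertex whose edges have weights
  $\gamma_1,\dots,\gamma_4$, take respectively
  \begin{gather*}
    \langle b^{\beta_1}\rangle b^{-Y_1}\langle b^{\beta_2}\rangle b^{-Y_2}
    \langle b^{\beta_3}\rangle b^{-Y_3}\langle b^{\beta_4}\rangle b^{-Y_4},\\
    \langle c^{\gamma_1}\rangle c^{-Z_4}\langle c^{\gamma_4}\rangle c^{-Z_3}
    \langle c^{\gamma_3}\rangle c^{-Z_2}\langle c^{\gamma_2}\rangle c^{-Z_1}.
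  \end{gather*}
  Here an empty word stands for a side mapped to the base point. All these
  words are trivial in~$A$, so the disks map to~$X_A$. Glue the first
  bracketed side of each rectangle to the disk of the corresponding endpoint
  of its edge, and the second one to the middle disk. The result is an
  oriented surface made of $6D$ disks and $8D$ bands, with Euler
  characteristic~$-2D$. Starting from a side~$a_k$, its boundary reads~$f_k$,
  then the loads of an edge of color~$k$, and then reaches a side~$a_k$
  again. Each boundary component thus has a single color, and all the frames
  are used.

  The loads that appear have total weights $DY$ and~$DZ$, so none is needed
  more than $J$ times. For each color with unused loads, their product is
  some $b^xc^y$. It cobounds an annulus with a product of $x$
  counterweights~$b^{-1}$ and $y$ counterweights~$c^{-1}$. These annuli use
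  exactly all the counterweights and do not change the Euler characteristic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  Order the entries $u_1,\dots,u_N$ so that all copies of an entry are
  consecutive. Let $w_i=p_{k(i)}u_ip_{k(i)}^{-1}\in B$, where $k(i)$ is the
  color of~$u_i$ and $p_0=1$, and let $W$ be the connector of~$\bw$. By
  Corollary~\ref{C:colors} and Propositions~\ref{P:sound}
  and~\ref{P:complete}, we have $\mu_B(\bw)\ge-2D$ if and only if the
  instance has a solution. By Lemma~\ref{L:connector}, this is equivalent to
  \[
    \cl(W)\le N+2D.
  \]
  The word~$W$ is a product of $|\Lambda|+6$ powers of words $w_i\bar w_is$,
  followed by~$s^{-N}$. All the exponents, including those inside the~$w_i$,
  have polynomially many bits. So a compressed word for~$W$ and the integer
  $g=N+2D$ can be computed in polynomial time. Lemma~\ref{L:triangulate}
  turns them into an equivalent instance of \textsc{Immersed-Genus} in~$M_0$,
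  and Proposition~\ref{P:network} finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Variants}\label{S:variants}

The lower bound is sharp when the knot is described by its homotopy class.
Let \textsc{Compressed-Genus} be the problem of deciding whether
$\ig(K)\le g$, where $K\subset M_0$ is given by a compressed word in the
generators of~$G$.

\begin{corollary}\label{C:complete}
  The problem \textsc{Compressed-Genus} is NEXP-complete.
\end{corollary}
\begin{proof}
  Hardness was shown in the proof of Theorem~\ref{T:main}. A compressed word
  can be expanded in exponential time, so it suffices to prove that deciding
  $\cl(w)\le g$ for ordinary words~$w$ is in NP.

  Build a complex for~$G$ from two copies of~$X_A$, an edge joining them, and
  nine loops. Add the midpoints of this edge and of these loops to the walls.
  The complement of the walls deformation retracts onto two tori. Take an
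  optimal filling of~$w$, transverse to the walls. We remove the closed
  curves over the midpoints as in Lemma~\ref{L:cut}. After a homotopy, a
  closed curve over any other wall is the core of a collar mapped across the
  corresponding annulus. We remove it by composing, on this collar, with the
  projection of the annulus onto its attaching circle.

  Only arcs remain. They pair up the points where $w$ crosses the same wall
  in opposite directions, and each arc has an integer degree in its wall
  (zero if the wall is a point). Each region maps to a torus, so its boundary
  cycles sum to zero in~$\Z^2$. Conversely, cycles in a torus that sum to
  zero bound a connected planar surface.

  As a certificate we thus take the pairing, together with a partition of the
  resulting cycles into classes, each lying in one torus. The existence of
  degrees that make every class sum to zero is a system of linear equations
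  over~$\Z$, which can be solved in polynomial time~\cite{KB}. We accept if
  it has a solution and the surface obtained by filling each class with a
  planar region has Euler characteristic at least $1-2g$.
\end{proof}

In particular, \textsc{Immersed-Genus} is decidable for triangulations
of~$M_0$, since an isomorphism from their fundamental group to~$G$ can be
found by exhaustive search.

The manifold~$M_0$ has boundary and is reducible. Neither feature is needed.

\begin{corollary}\label{C:closed}
  \textsc{Immersed-Genus} is NEXP-hard for triangulations of a fixed
  irreducible link exterior~$M_1$, and for triangulations of a fixed closed
  aspherical 3-manifold~$M_2$.
\end{corollary}
\begin{proof}
  Turn the forest of~$G$ into a tree by adding a vertex adjacent to one
  vertex of each component, and let $M_1$ be the exterior of the
  corresponding link. Linking numbers show that this link is not split, so
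  $M_1$ is irreducible with incompressible boundary. Its double~$M_2$ is
  therefore closed and aspherical. Now $M_2$ retracts onto~$M_1$, and killing
  the new generator retracts $\pi_1(M_1)$ onto~$G$. Homomorphisms do not
  increase commutator length, so an element of~$G$ has the same commutator
  length in all three groups. It remains to apply Lemma~\ref{L:triangulate}
  to $M_1$ and~$M_2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Undecidability of the stable problem}\label{S:stable}

Let $K\subset M_0$ be a null-homologous knot representing $w\ne1$, and let
$K_n$ be a knot representing~$w^n$, for example a cable of~$K$. The
\emph{stable commutator length} of~$w$ is
\[
  \scl(w)=\lim_{n\to\infty}\frac{\cl(w^n)}{n}
         =\lim_{n\to\infty}\frac{\ig(K_n)}{n}.
\]
We use one standard fact~\cite[Proposition~2.10]{CalBook}: if $S$ is a
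filling without disk components of a chain $(w^{n_1},\dots,w^{n_k})$, where
the~$n_i$ are positive with sum~$n$, then
\begin{equation}\label{E:scl}
  \scl(w)\le-\chi(S)/(2n).
\end{equation}
Since $G$ is torsion-free, disk components never occur here. In particular, a
spanning surface of genus~$g$ gives $\scl(w)\le g-\frac12$. The surface is
called \emph{extremal} if equality holds, that is, if nothing is gained by
running several times along~$K$.

\begin{theorem}\label{T:stable}
  There is no algorithm that, given a knot $K\subset M_0$ and a Seifert
  surface~$\Sigma$ of~$K$, decides whether $\Sigma$ is extremal. This remains
  true if $\Sigma$ is promised to have genus~$\ig(K)$, and also with $M_1$
  or~$M_2$ in place of~$M_0$.
\end{theorem}

By Lemma~\ref{L:connector}, extremality will come down to whether some
product of given elements bounds a disk. The following lemma is a variant of
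the theorem of Lohrey and Steinberg~\cite{LS} quoted in the introduction. We
follow their use of the path $a_1,b,c,d_1$ and their encoding of the states
of an automaton in a free factor. We give a full proof because we must also
exclude accidental trivial products.

\begin{lemma}\label{L:identity}
  Given a free group~$F$ of finite rank and elements $h_1,\dots,h_r\in A*F$,
  it is undecidable whether some nonempty product of the~$h_i$, with
  repetitions allowed and without inverses, is trivial.
\end{lemma}
\begin{proof}
  Consider a finite set of states and a finite set of \emph{rules}, each of
  the form
  \[
    (q,\,mt+l)\to(q',\,m't+l')\quad\text{for all integers }t\ge0,
  \]
  where $q,q'$ are states, $m,m'\ge1$, and $l,l'\ge0$. Such rules simulate a
  two-counter machine whose counters $i,j$ are stored as~$2^i3^j$. For the
  first counter, the increment is $t\to2t$, the decrement is $2t\to t$, and
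  the branch taken on zero is $2t+1\to2t+1$; the second counter is treated
  likewise modulo~$3$. The halting problem for two-counter machines is
  undecidable~\cite[Chapter~14]{Minsky}, and we may assume that they start
  and stop with empty counters. So it is undecidable whether the rules lead
  from $(q_0,1)$ to $(q_1,1)$, for given states $q_0$ and~$q_1$.

  Write $a=a_1$ and $d=d_1$. We build a directed graph~$\Gamma$ with edges
  labeled in~$A$. Its vertices are the states, two vertices $\iota$
  and~$\omega$, and two further vertices for each rule. There is a loop
  at~$\iota$ labeled~$ad$, an edge $\iota\to q_0$ labeled~$b$, and an edge
  $q_1\to\omega$ labeled~$b^{-1}$. Each rule gives a path from $q$ to~$q'$
  through its two vertices, with edges labeled $b^{-l}$, $d^{-1}$, and
  $a^{-1}b^{l'}$. The first of these vertices carries a loop labeled
  $b^{-m}c$, and the second a loop labeled $c^{-1}b^{m'}$.

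  A walk from $\iota$ to~$\omega$ has a label
  $(ad)^j\,b\,\rho_1\cdots\rho_k\,b^{-1}$, where each~$\rho_i$ comes from a
  rule and has the form
  \[
    b^{-l}(b^{-m}c)^t\,d^{-1}(c^{-1}b^{m'})^{t'}a^{-1}b^{l'},
    \qquad t,t'\ge0.
  \]
  If the label is trivial, then $j=k$ by the exponent sum of~$d$. The
  group~$A$ is an HNN extension of $\langle b,c\rangle\cong\Z^2$ with stable
  letters $a_1,\dots,a_4,d_1,\dots,d_4$, so we can apply Britton's
  lemma~\cite[Chapter~IV]{LyS}. In a word
  $(ad)^kb^x\rho_1\cdots\rho_kb^{-1}$ with $k\ge1$, the only stable letters
  that can cancel are the last~$d$ and the first~$d^{-1}$. They cancel
  exactly when $x=mt+l$. After this, the only ones that can cancel are the
  last~$a$ and the first~$a^{-1}$, and they do so exactly when $t'=t$. What
  remains is $(ad)^{k-1}b^{m't+l'}\rho_2\cdots\rho_kb^{-1}$. By induction,
  some walk from $\iota$ to~$\omega$ has a trivial label if and only if the
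  rules lead from $(q_0,1)$ to $(q_1,1)$.

  On the other hand, every nonempty closed walk in~$\Gamma$ has a nontrivial
  label. Indeed, either it repeats a single loop, or its exponent sum in~$d$
  is negative.

  Take two copies of~$\Gamma$ and a new free generator~$z$. Join the
  vertex~$\omega$ of the first copy to the vertex~$\iota$ of the second by an
  edge labeled~$z$, and $\omega$ of the second to $\iota$ of the first by an
  edge labeled~$z^{-1}$. Call this graph~$\Gamma'$. Up to conjugacy, a closed
  walk that uses the new edges has a label
  $x_1zx_2z^{-1}\cdots x_{2k-1}zx_{2k}z^{-1}$, where each~$x_i$ labels a walk
  from $\iota$ to~$\omega$. By the normal form in $A*\langle z\rangle$, this
  is nontrivial unless some~$x_i$ is trivial. Conversely, if such a label~$x$
  is trivial, so is $xzxz^{-1}$. It is thus undecidable whether $\Gamma'$ has
  a nonempty closed walk with trivial label.

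  Finally, take a new free generator~$y_v$ for each vertex~$v$ of~$\Gamma'$.
  To an edge from $v$ to~$v'$ with label~$x$ we associate $y_vxy_{v'}^{-1}$;
  these are the elements~$h_i$. A closed walk with trivial label gives a
  trivial product. Conversely, split a nonempty product into maximal blocks
  that form walks. Each block equals $y_vxy_{v'}^{-1}$, where $x$ labels a
  walk from $v$ to~$v'$, and no letters cancel between consecutive blocks. So
  the product is nontrivial unless some block has $v=v'$ and $x=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:stable}]
  Let $h_1,\dots,h_r\in A*F$ be as in Lemma~\ref{L:identity}, and let $\zeta$
  be one more free generator. Embedding $F*\langle\zeta\rangle$ in
  $\langle p_1,\dots,p_4\rangle$, we view $A*F*\langle\zeta\rangle$ as a
  subgroup of~$B$. Put $N=2r$ and
  \[
    \bw=(h_1,\dots,h_r,\ \zeta h_1^{-1}\zeta^{-1},\dots,
      \zeta h_r^{-1}\zeta^{-1}).
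  \]
  By the normal form in free products, some nonempty product of entries
  of~$\bw$ is trivial if and only if some nonempty product of the~$h_i$ is.
  The word problem in~$B$ is solvable, so we can first test the finitely many
  products that use each entry at most once. We may thus assume that none of
  these is trivial.

  Then no filling of a chain~$\bw^\sigma$ has a disk component, while the
  entries of~$\bw$ cobound $r$ annuli in pairs. Hence $\mu_B(\bw)=0$, and the
  connector~$W$ of~$\bw$ satisfies $\cl(W)=N$ by Lemma~\ref{L:connector}. We
  find by exhaustive search an expression of~$W$ as a product of $N$
  commutators. Lemma~\ref{L:igcl} then provides a knot~$K$ representing~$W$
  and a Seifert surface~$\Sigma$ of genus $N=\ig(K)$.

  Suppose that no nonempty product of the~$h_i$ is trivial. Then there are no
  disk components in the fillings for~$n\bw$ either, so $\mu_B(n\bw)\le0$ for
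  all~$n$. Lemma~\ref{L:connector} gives $1-2\cl(W^n)\le n-2nN$. Therefore
  $\scl(W)\ge N-\frac12$, and $\Sigma$ is extremal.

  Suppose instead that some nonempty product of the~$h_i$ is trivial, and
  that it uses each of them at most $n$ times. The product of the
  corresponding elements $\zeta h_i^{-1}\zeta^{-1}$, in the reverse order, is
  trivial as well. These two products bound disks, and the remaining entries
  of~$n\bw$ cobound annuli in pairs. So $\mu_B(n\bw)\ge2$. By
  Lemma~\ref{L:connector} and~\eqref{E:scl}, we get
  $\scl(W)\le N-\frac12-\frac2n$, and $\Sigma$ is not extremal.

  An algorithm for extremality would thus contradict Lemma~\ref{L:identity}.
  The retractions of Corollary~\ref{C:closed} preserve every $\cl(W^n)$, so
  the same argument applies in $M_1$ and~$M_2$.
\end{proof}

By~\eqref{E:scl} and the definition of $\scl$, a surface of genus $\ig(K)$
fails to be extremal exactly when $2\ig(K_n)-1<n\,(2\ig(K)-1)$ for some~$n$.
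In~$M_0$, each of these inequalities can be tested by
Corollary~\ref{C:complete}. So the first~$n$ for which one holds, when it
exists, is not bounded by any computable function of the size of the input.

Both reductions use adjacent Seifert pieces, and they say nothing about
hyperbolic manifolds. We do not prove that \textsc{Immersed-Genus} lies in
NEXP when the input is a triangulation, since our upper bound needs the knot
as a compressed word. A simple case that our method does not reach is that of
a triangulated handlebody: is the immersed genus problem in NP there, when
$g$ is written in binary?

\begin{thebibliography}{99}

\bibitem{AH} {\sc IJ.~J. Aalbersberg and H.~J. Hoogeboom},
  \emph{Characterizations of the decidability of some problems for regular
    trace languages}, Math. Systems Theory, 22 (1989), pp.~1--19.

\bibitem{AHT} {\sc I.~Agol, J.~Hass, and W.~Thurston}, \emph{The
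    computational complexity of knot genus and spanning area}, Trans. Amer.
  Math. Soc., 358 (2006), pp.~3821--3850.

\bibitem{AB} {\sc S.~Arora and B.~Barak}, \emph{Computational Complexity: A
    Modern Approach}, Cambridge University Press, 2009.

\bibitem{Brantner} {\sc L.~Brantner}, \emph{On the complexity of sails},
  Pacific J. Math., 258 (2012), pp.~1--30. With an appendix by F.~Manners.

\bibitem{BCM} {\sc B.~A. Burton, \'E.~Colin de Verdi\`ere, and A.~de Mesmay},
  \emph{On the complexity of immersed normal surfaces}, arXiv:1412.4988,
  2014.

\bibitem{CalBook} {\sc D.~Calegari}, \emph{scl}, MSJ Memoirs, vol.~20,
  Mathematical Society of Japan, 2009.

\bibitem{CalRat} {\sc D.~Calegari}, \emph{Stable commutator length is
    rational in free groups}, J. Amer. Math. Soc., 22 (2009), pp.~941--961.

\bibitem{CalSails} {\sc D.~Calegari}, \emph{Scl, sails and surgery},
  arXiv:0907.3541, 2009.

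\bibitem{CG} {\sc D.~Calegari and C.~Gordon}, \emph{Knots with small rational
    genus}, arXiv:0912.1843, 2009.

\bibitem{CLMP} {\sc E.~W. Chambers, F.~Lazarus, A.~de Mesmay, and S.~Parsa},
  \emph{Algorithms for contractibility of compressed curves on 3-manifold
    boundaries}, arXiv:2012.02352, 2020.

\bibitem{CH} {\sc L.~Chen and N.~Heuer}, \emph{Stable commutator length in
    right-angled Artin and Coxeter groups}, J. London Math. Soc., 107 (2023).

\bibitem{Culler} {\sc M.~Culler}, \emph{Using surfaces to solve equations in
    free groups}, Topology, 20 (1981), pp.~133--145.

\bibitem{vEB} {\sc P.~van Emde Boas}, \emph{The convenience of tilings}, in
  Complexity, Logic, and Recursion Theory, Marcel Dekker, 1997, pp.~331--363.

\bibitem{Furer} {\sc M.~F\"urer}, \emph{The computational complexity of the
    unconstrained limited domino problem (with implications for logical
    decision problems)}, in Logic and Machines, Lecture Notes in Comput.
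  Sci., vol.~171, Springer, 1984, pp.~312--319.

\bibitem{Gabai} {\sc D.~Gabai}, \emph{Foliations and the topology of
    3-manifolds}, J. Differential Geom., 18 (1983), pp.~445--503.

\bibitem{GS} {\sc R.~E. Gompf and A.~I. Stipsicz}, \emph{4-Manifolds and
    Kirby Calculus}, American Mathematical Society, 1999.

\bibitem{HLP} {\sc J.~Hass, J.~C. Lagarias, and N.~Pippenger}, \emph{The
    computational complexity of knot and link problems}, J. ACM, 46 (1999),
  pp.~185--211.

\bibitem{Heuer} {\sc N.~Heuer}, \emph{Computing commutator length is hard},
  arXiv:2001.10230, 2020.

\bibitem{KB} {\sc R.~Kannan and A.~Bachem}, \emph{Polynomial algorithms for
    computing the Smith and Hermite normal forms of an integer matrix}, SIAM
  J. Comput., 8 (1979), pp.~499--507.

\bibitem{Lack} {\sc M.~Lackenby}, \emph{Algorithms in 3-manifold theory},
  arXiv:2002.02179, 2020.

\bibitem{LS} {\sc M.~Lohrey and B.~Steinberg}, \emph{The submonoid and
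    rational subset membership problems for graph groups}, J. Algebra, 320
  (2008), pp.~728--755.

\bibitem{LyS} {\sc R.~C. Lyndon and P.~E. Schupp}, \emph{Combinatorial Group
    Theory}, Springer, 1977.

\bibitem{Minsky} {\sc M.~L. Minsky}, \emph{Computation: Finite and Infinite
    Machines}, Prentice-Hall, 1967.

\end{thebibliography}

\end{document}
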